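\documentclass[10pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\begin{document}

{\noindent\Large\bf The Gaussian Weight with Several Jumps: Equivalence and Symmetries of Its Discrete Painlev\'e Recurrences}
\medskip

\noindent\emph{Keywords}: orthogonal polynomials, discrete Painlev\'e equations, Cremona transformations, normal forms

\noindent\emph{MSC2020}: 33C47, 34M55, 14E07, 39A36
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Orthogonal polynomials for the Gaussian weight with $m$ jumps give rise to a non-linear recurrence of order $2m$. For $m=1$, Dzhamay and Trunina identified it with a discrete Painlev\'e equation and stated that its symmetry group is $W(A_1^{(1)})$. We find all dominant rational maps between these recurrences, for any number and any positions of the jumps. Two of the recurrences are equivalent exactly when their sets of jumps agree up to a common sign. The symmetry group of the $m$-jump family, taken in the whole Cremona group, is $(\Z\rtimes\Z/4\Z)\times S_m$, a double cover of $W(A_1^{(1)})\times S_m$.
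\end{abstract}

\section{Introduction}

Recurrence coefficients and ladder operators of semi-classical orthogonal polynomials satisfy non-linear difference equations. When such an equation has order two, it is usually a \emph{discrete Painlev\'e equation} \cite{VA}, and Sakai's theory \cite{Sak,KNY} gives a procedure for bringing it to a standard form \cite{DFS20}.

A.~Dzhamay and E.~Trunina \cite{DT} argued that this \emph{identification problem} should also ask for the exact dynamics, the constraints on the parameters, and the resulting symmetry group. They showed that the recurrence of C.~Min and Y.~Chen \cite{MC} for the Gaussian weight with one jump is the standard equation on an $E_6^{(1)}$ surface with a nodal curve. They also stated, without proof, that its symmetry group is $W(A_1^{(1)})$. Symmetry groups of constrained families of $D_5^{(1)}$ surfaces are computed in \cite{DSSW,DFS26}. In all these works the phase space is a surface, and symmetries are sought inside an extended affine Weyl group.

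With $m$ jumps the recurrence has order $2m$. Its relation to the coupled Painlev\'e IV system was found in \cite{WX,LC} for two jumps and in \cite{CL} in general. Sakai's classification does not extend to this setting. Spaces of initial conditions and groups acting on them are known for some four-dimensional systems \cite{CT,Tak}, but constructing symmetries does not show that there are no others.

In this paper we decide the equivalence of these recurrences and compute their symmetry groups for every $m$. The jumps need not be in general position. The changes of variables are not assumed to be invertible, symplectic, or regular on any space of initial conditions. To our knowledge, neither question had been answered for any $m\geq2$.

We study the dynamics near the solution given by the Hermite polynomials. Obstructions obtained by expanding along a particular solution are familiar from the Morales--Ramis theory; see G.~Casale and J.~Roques \cite{CR} for mappings and \cite{CW} for higher order expansions. We combine this idea with a Birkhoff normal form and with singularity confinement \cite{GRP}. The main additional step is a residue computation, which shows that every change of variables is regular at the Hermite solution.

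\section{Changes of Variables and Symmetries of Recurrences}\label{sec:scheme}

We regard a birational recurrence as a field $F$ of rational functions in $n$ and the dependent variables, with a $\C$-automorphism $\psi$ such that $\psi(n)=n+1$. We write $\ov f=\psi(f)$, $\un f=\psi^{-1}(f)$, and $K=\C(n)$. Differentials are taken over $K$, so $dn=0$.

A \emph{change of variables} from $(F,\psi)$ to $(F',\psi')$ is a dominant rational map that intertwines the two dynamics. Equivalently, it is a list of algebraically independent elements of $F$, including the new step variable $n'$, that satisfy the second recurrence. For a family of recurrences we adjoin the parameters to $F$ as variables fixed by $\psi$. The \emph{symmetry group} of the family is the normalizer of $\langle\psi\rangle$ in the group of all $\C$-automorphisms of this larger field.

Local computations use the algebraically closed field $\LL=\bigcup_k\C((n^{-1/k}))\supset K$, on which the shift also acts. Comparing leading terms gives the following facts.
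\begin{itemize}
\item[(P1)] The map $f\mapsto\ov f-f$ on $\LL$ has kernel $\C$. Its image consists of the series with no term in $n^{-1}$.
\item[(P2)] For $f\neq0$ we have $\ov f/f=1+O(n^{-1})$. If $\Lambda\in\LL$ is not of the form $1+O(n^{-1})$, then $f\mapsto\Lambda\ov f-f$ is bijective. If $\Lambda=1+O(n^{-3/2})$, its image contains every series that is $O(n^{-3/2})$.
\end{itemize}

Our procedure for finding all changes of variables has three parts.
\begin{itemize}
\item Describe the singularities of the mapping.
\item Compute its normal form at a distinguished solution, and use it to find all invariant differential forms.
\item Show that a change of variables preserves this solution, and compare the two normal forms.
\end{itemize}

\section{Gaussian Weight with Several Jumps}

Let $\theta$ be the Heaviside function, and consider a non-negative, non-zero weight
\[
w(\zeta)=e^{-\zeta^2}\Big(B_0+\sum_{j=1}^mB_j\,\theta(\zeta-t_j)\Big).
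\]
Its monic orthogonal polynomials $P_n$ have squared norms $h_n$ and satisfy $\zeta P_n=P_{n+1}+\alpha P_n+\beta P_{n-1}$, where $\alpha=\alpha_n$ and $\beta=\beta_n=h_n/h_{n-1}$. The ladder operators are parameterized \cite{MC,CL} by
\[
x_j=B_je^{-t_j^2}\frac{P_n(t_j)P_{n-1}(t_j)}{h_{n-1}},\qquad y_j=B_je^{-t_j^2}\frac{P_n(t_j)^2}{h_n}.
\]
Evaluating the three-term relation at $t_j$, and integrating $(P_n^2w)'$ and $(P_nP_{n-1}w)'$ over the real line, gives
\begin{equation}\label{eq:rec}
\ov x_j+x_j=(t_j-\alpha)y_j,\qquad x_j^2=\beta\,y_j\un y_j,\qquad
\alpha=\frac12\sum_ky_k,\qquad\beta=\frac12\Big(n+\sum_kx_k\Big).
\end{equation}
From now on $m\geq1$, the entries of $\mathbf t=(t_1,\dots,t_m)$ are any distinct complex numbers, and $\psi$ is the automorphism of $F=K(x_1,\dots,x_m,y_1,\dots,y_m)$ defined by \eqref{eq:rec}. We prove the following two Theorems.

\begin{theorem}\label{thm:main}
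Suppose that $(n',x',y')$ is a change of variables from the recurrence \eqref{eq:rec} with jumps $\mathbf t\in\C^m$ to the recurrence with jumps $\mathbf t'\in\C^{m'}$. Then $m'=m$, and there are $k\in\Z$, $\varepsilon=\pm1$ and $\sigma\in S_m$ such that
\begin{equation}\label{eq:standard}
t_j'=\varepsilon\,t_{\sigma(j)},\qquad n'=n+k,\qquad x_j'=\psi^k(x_{\sigma(j)}),\qquad y_j'=\varepsilon\,\psi^k(y_{\sigma(j)}).
\end{equation}
Conversely, \eqref{eq:standard} always defines a change of variables.
\end{theorem}

\begin{theorem}\label{thm:group}
The symmetry group $\mathcal G_m\subset\operatorname{Aut}_\C\C(\mathbf t,n,x,y)$ of the family \eqref{eq:rec} is generated by $\psi$, the permutations of the jumps, and the reversal
\[
\Theta:(t_j,n,x_j,y_j)\mapsto(it_j,\,-n,\,-x_j,\,i\un y_j),\qquad \Theta^4=1,\quad\Theta\psi\Theta^{-1}=\psi^{-1}.
\]
We have $\mathcal G_m\simeq(\Z\rtimes\Z/4\Z)\times S_m$ and $\mathcal G_m/\langle\Theta^2\rangle\simeq W(A_1^{(1)})\times S_m$.
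\end{theorem}

Both are proved in Section~\ref{sub:match}.

\section{The Identification Procedure}

\subsection{The configuration space}

Put $z_j=x_j^2/y_j=\beta\un y_j$ and $R=K[x,y,z]$. The variety $\U=\operatorname{Spec}R$ is a product of $m$ quadratic cones. Setting
\[
y_j=u_j^2,\qquad x_j=u_jv_j,\qquad z_j=v_j^2,
\]
we get $R=K[u,v]^\Gamma$, where $\Gamma=\{\pm1\}^m$ changes the signs of the pairs $(u_j,v_j)$. This covering is \'etale over the smooth locus of $\U$. The recurrence reads
\[
\ov x_j=(t_j-\alpha)y_j-x_j,\qquad \ov\beta\,\ov y_j=(t_j-\alpha)^2y_j-2(t_j-\alpha)x_j+z_j,\qquad\ov z_j=\ov\beta y_j .
\]
These equations can be solved in turn for $y_j,x_j,z_j$, so $\psi$ is an isomorphism $R[1/\beta]\to R[1/\ov\beta]$. In particular, $\psi$ preserves the local ring of the vertex $o=\{x=y=z=0\}$, where $\beta=n/2$. The vertex is the \emph{Hermite solution}, which corresponds to $B_1=\dots=B_m=0$. Near it, $\psi$ lifts to the automorphism of $\LL[[u,v]]$ given by
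\begin{equation}\label{eq:lift}
\ov u_j=\ov\beta^{\,-1/2}\big((t_j-\alpha)u_j-v_j\big),\qquad\ov v_j=\ov\beta^{\,1/2}u_j .
\end{equation}
This lift commutes with $\Gamma$.

Consider the forms
\[
\eta=\sum_jx_j\frac{dy_j}{y_j}=2\sum_jv_j\,du_j,\qquad\omega=d\eta=\sum_j\omega_j,\qquad\omega_j=\frac{dx_j\wedge dy_j}{y_j}.
\]
They are regular on the smooth locus of $\U$, and $\omega$ is symplectic there. Using $\ov y_j=\ov x_j^2/(\ov\beta y_j)$ and $\sum_j\ov x_j=2\ov\beta-n-1$, we find
\begin{equation}\label{eq:eta}
\ov\eta-\eta=d\Big(2\ov\beta+\alpha^2-\sum_jt_jy_j\Big)+(n+1)\,d\log\ov\beta .
\end{equation}
Hence $\psi$ preserves $\omega$ and the associated Poisson bracket, for which $\{x_j,y_j\}=y_j$.

The polynomial $2\ov\beta\in\C[n,u,v]$ is monic of degree one in $n$, so $Z=\{\ov\beta=0\}$ is a prime divisor of $\U$. For every other prime divisor $D$, the valuation $\ord_D\circ\psi$ is again that of a prime divisor of $\U$. The singularity at $Z$ is confined in three steps. We write $f^{[k]}=\psi^k(f)$.

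\begin{lemma}\label{lem:conf}
Along $Z$, the functions $\beta^{[1]},\beta^{[2]},\beta^{[3]}$ have orders $1,-2,1$, and all $y_j^{[1]},y_j^{[2]}$ have order $-1$. The valuation $\ord_Z\circ\psi^3$ is that of a prime divisor of $\U$.
\end{lemma}

\begin{proof}
Use $(\ov x,y)$ as coordinates, and put $\delta=\beta^{[1]}$. The functions $y_j^{[1]}=\ov x_j^2/(\delta y_j)$ and $A=\alpha^{[1]}$ have simple poles along $Z$. Therefore $s_k=\sum_jt_j^ky_j^{[1]}/(2A)$ is regular there. Summing the equations for $x_j^{[2]}$ and $y_j^{[2]}$ over $j$ gives
\[
\beta^{[2]}=-A^2+s_1A+n+\tfrac32-\delta,\qquad\beta^{[2]}\alpha^{[2]}=A^3-2s_1A^2+(s_2-n-1)A+O(1).
\]
Hence $\alpha^{[2]}=-A+s_1+(s_1^2-s_2-\frac12)/A+O(\delta^2)$. Put $\kappa_j=t_j-A-\ov x_j/y_j^{[1]}$. Then $x_j^{[2]}=\kappa_jy_j^{[1]}$, the function $y_j^{[2]}=\kappa_j^2y_j^{[1]}/\beta^{[2]}$ has a simple pole, and
\[
x_j^{[3]}=\frac{x_j^{[2]}}{\beta^{[2]}}\Big((t_j-\alpha^{[2]})\kappa_j-\beta^{[2]}\Big)
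=\big(t_j^2-s_1t_j+s_1^2-s_2-n-2\big)\frac{y_j^{[1]}}{A}-\ov x_j+O(\delta).
\]
So $x_j^{[3]}$ is regular and $\sum_jx_j^{[3]}=-2(n+2)+(n+1)+O(\delta)$. This means that $\ord_Z\beta^{[3]}\geq1$.

The Poisson bracket is regular along $Z$, so $\ord_Z\{f,g\}\geq\ord_Zf+\ord_Zg-1$. Applying $\psi^2$ to $\{\ov\beta,y_j\}=-y_j/2$ gives $\{\beta^{[3]},y_j^{[2]}\}=-y_j^{[2]}/2$. Thus $\ord_Z\beta^{[3]}=1$.

Now $z_j^{[3]}=\beta^{[3]}y_j^{[2]}$ has order zero, and $y_j^{[3]}=(x_j^{[3]})^2/z_j^{[3]}$ is regular. The third iterate is therefore regular at the generic point of $Z$ and sends it to the smooth locus. It is birational and preserves the volume form $\omega^m$, so it is a local isomorphism there.
\end{proof}

For a function or differential form $f$, let $\nu(f)$ be its order at $u=v=0$, where $u_j,v_j,du_j,dv_j$ have degree one. Let $\widehat f$ be its leading homogeneous part. We have $\nu\circ\psi=\nu$, and $\nu$ is even on $F$.

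For a prime divisor $D\ni o$, let $g_D\in K[u,v]$ be a reduced equation of its preimage, and put $e(D)=\nu(g_D)>0$. Define the prime divisors $D_k\ni o$ by $\ord_{D_k}=\ord_D\circ\psi^k$. Then
\begin{equation}\label{eq:mult}
e(D_k)=e(D),\qquad\nu(f)=\sum_{D\ni o}e(D)\ord_Df\quad(f\in F^*).
\end{equation}

\subsection{The normal form at the Hermite solution}

\begin{lemma}\label{lem:nf}
There are formal coordinates $a_j,b_j\in\LL[[u,v]]$, odd in $(u_j,v_j)$ and even in the other pairs, such that, up to terms of degree at least five,
\begin{equation}\label{eq:nf}
\ov a_j=\lambda_ja_j\Big(1+\frac{i\mu_j}{4n}\Big),\qquad\ov b_j=\lambda_j^{-1}b_j\Big(1-\frac{i\mu_j}{4n}\Big).
\end{equation}
Here
\[
\lambda_j=i\exp\Big(-\frac{it_j}{\sqrt{2n}}\Big)+O(n^{-3/2}),\qquad\mu_j=\rho_j+\sum_k\rho_k,\qquad\rho_k=a_kb_k .
\]
\end{lemma}

\begin{proof}
Put $U=(n/2)^{1/4}u$ and $V=(n/2)^{-1/4}v$. The linear part of \eqref{eq:lift} acts on $(U_j,V_j)$ by a matrix $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)+O(n^{-1/2})$ with determinant $1$ and trace $t_j\sqrt{2/n}+O(n^{-3/2})$. Its leading term has distinct eigenvalues, so it can be diagonalized order by order in $n^{-1/2}$. We get linear forms
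\[
a_j=U_j+iV_j+O(n^{-1/2}),\qquad b_j=U_j-iV_j+O(n^{-1/2}),
\]
which we normalize by $da_j\wedge db_j=-2i\,du_j\wedge dv_j$. The shift changes their coefficients by $O(n^{-3/2})$. So their multipliers $\lambda_j^{\pm1}$ agree with the eigenvalues to that order, as stated.

Write $\langle U,V\rangle=\sum_kU_kV_k$. Up to coefficients $O(n^{-3/2})$, the cubic terms of $\ov U_j$ and $\ov V_j$ are
\[
-\frac1n\langle U,U\rangle U_j-\frac1{2n}\langle U,V\rangle V_j\qquad\text{and}\qquad-\frac1{2n}\langle U,V\rangle U_j .
\]
To the same accuracy, the cubic term of $\ov a_j$ is then
\begin{equation}\label{eq:cubic}
-\frac1{8n}\Big[\big(\langle a,a\rangle+2\langle a,b\rangle+\langle b,b\rangle\big)a_j+2\big(\langle a,a\rangle+\langle a,b\rangle\big)b_j\Big].
\end{equation}
The cubic term of $\ov b_j$ is obtained by exchanging $a$ and $b$.

Define the \emph{charge} $\mathbf w\in\Z^m$ of a monomial by $w_k=\deg_{a_k}-\deg_{b_k}$, and put $\lambda^{\mathbf w}=\prod_k\lambda_k^{w_k}$. Adding $f$ times a cubic monomial to $a_j$ changes its coefficient in $\ov a_j$ by $\lambda_j(\Lambda\ov f-f)$, where $\Lambda=\lambda^{\mathbf w}/\lambda_j$. Since the $t_k$ are distinct, the only monomials of the required parity with $\Lambda=1+O(n^{-1})$ are $\rho_ka_j$, and $b_k^2b_j$ when $t_j+t_k=0$. For these, $\Lambda=1+O(n^{-3/2})$.

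By (P2) we can remove all cubic terms except the $n^{-1}$ parts of these monomials. The monomial $b_k^2b_j$ does not occur in \eqref{eq:cubic}, and the others contribute $-\mu_ja_j/(4n)$. Since terms $O(n^{-3/2})$ can be adjusted freely, we obtain \eqref{eq:nf}. The argument for $b_j$ is the same.
\end{proof}

Let $\psi_0$ be the linear part of $\psi$, including the shift of $n$, and let $\tau_j=a_j\partial_{a_j}-b_j\partial_{b_j}$. On leading parts, $\tau_j$ acts as an element of the copy of $\mathfrak{sl}_2(\LL)$ attached to the plane $(u_j,v_j)$.

\begin{lemma}\label{lem:trans}
Neither eigenline of $\tau_j$ is defined over the algebraic closure of $K$. If $\mathfrak g\subset\mathfrak{sl}_2(K)$ is a Lie subalgebra and $\tau_j\in\mathfrak g\otimes_K\LL$, then $\mathfrak g=\mathfrak{sl}_2(K)$.
\end{lemma}

\begin{proof}
The linear parts of $a_j$ and $b_j$ are multiples of forms $v_j-ru_j$, where
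\begin{equation}\label{eq:ric}
r=\pm i\sqrt{n/2}+O(1),\qquad\ov r=\frac{n+1}{2(t_j-r)} .
\end{equation}
So the shift is an automorphism of $K(r)$. Suppose that $r$ is algebraic. The branch points of $K(r)/K$ in $\C$ form a finite shift-invariant set, so there are none. Then $r\in K$, which contradicts \eqref{eq:ric}.

A proper subalgebra $\mathfrak g$ is solvable, so it has a common eigenline over the algebraic closure of $K$. This would be an eigenline of $\tau_j$.
\end{proof}

\subsubsection{Invariant forms and divisors}

By (P1), the terms $\mu_j/n$ in \eqref{eq:nf} cannot be removed. Together with Lemma~\ref{lem:trans}, this restricts even approximate invariants.

\begin{lemma}\label{lem:twist}
Let $\varpi\neq0$ be a $p$-form with coefficients in the fraction field of $K[[u,v]]$, and let $c$ be a $\Gamma$-invariant unit of $\LL[[u,v]]$. If $\nu(\ov\varpi-c\varpi)>\nu(\varpi)+2$, then $p$ is even and $\widehat\varpi\in K\omega^{p/2}$.
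\end{lemma}

\begin{proof}
Multiplying $\varpi$ by $1+g$, where $g$ is a $\Gamma$-invariant quadratic form over $\LL$, does not change $\widehat\varpi$. By (P1) and (P2), we can choose $g$ so that $c=c_0(1+i\ell/(4n)+\cdots)$. Here $c_0\in\LL^*$, the function $\ell$ is a complex linear combination of the $\rho_k$, and the dots have degree at least four.

Expand $\varpi=\varpi_d+\varpi_{d+1}+\cdots$ into homogeneous rational forms in $a,b$. Let $\mathcal L$ be the Lie derivative along $\sum_j\mu_j\tau_j$. By \eqref{eq:nf},
\[
\psi_0\varpi_d=c_0\varpi_d,\qquad\psi_0\varpi_{d+2}-c_0\varpi_{d+2}=-\frac{ic_0}{4n}(\mathcal L-\ell)\varpi_d .
\]
Expand further into iterated Laurent series in $a_1,b_1,\dots,a_m,b_m$, and give $da_k,db_k$ the charges of $a_k,b_k$. Both equations split according to charge.

If a monomial form of charge $\mathbf w$ occurs in $\varpi_d$ with coefficient $f\neq0$, then $\ov f\lambda^{\mathbf w}=c_0f$. So the whole component of charge $\mathbf w$ is $f\chi$, where $\chi$ has complex coefficients. Write the component of $\varpi_{d+2}$ of the same charge as $f\chi'$. The second equation says that every coefficient of $(\mathcal L-\ell)\chi/n$ has the form $\ov h-h$ with $h\in\LL$. By (P1),
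\[
0=(\mathcal L-\ell)\chi=\Big(\sum_jw_j\mu_j-\ell\Big)\chi+N\chi,\qquad N=\sum_jd\mu_j\wedge\iota_{\tau_j}.
\]
The operator $N$ is linear over functions, and it is nilpotent because $\tau_j(\mu_k)=0$. Hence $\ell=\sum_jw_j\mu_j$ and $N\chi=0$. The $\mu_j$ are linearly independent, so only one charge occurs. Thus $N\widehat\varpi=0$, and $\widehat\varpi$ is an eigenvector of every $\tau_j$.

In the coordinates $u,v$, the form $\widehat\varpi$ is defined over $K$. The stabilizer of the line $K\widehat\varpi$ in the $j$-th copy of $\mathfrak{sl}_2$ is given by linear equations over $K$, and over $\LL$ it contains $\tau_j$. By Lemma~\ref{lem:trans} it is all of $\mathfrak{sl}_2$. So $\widehat\varpi$ is invariant under $\mathrm{SL}_2^m$.

This group has an open orbit, whose stabilizer is a product of $m$ unipotent groups. Taking the invariants of the stabilizer in the exterior algebra, we get
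\[
\widehat\varpi=\sum_{I\cap J=\emptyset}c_{IJ}\,\omega_I\wedge\vartheta_J,\qquad\vartheta_j=u_j\,dv_j-v_j\,du_j,\qquad c_{IJ}\in K,
\]
where a set as a subscript denotes a product.

Put $\varphi_j=\log(a_j/b_j)$. To leading order, and up to constants independent of $j$, we have $\omega_j=d\rho_j\wedge d\varphi_j$ and $\vartheta_j=\rho_j\,d\varphi_j$. The operator $N$ is the derivation $d\varphi_j\mapsto2\,d\mu_j$, $d\rho_j\mapsto0$. For $j\in J$, the coefficient of $\rho_J\,\omega_I\wedge d\rho_j\wedge d\varphi_{J\setminus j}$ in $N\widehat\varpi$ is a non-zero multiple of $c_{IJ}$. So only $J=\emptyset$ occurs. For distinct $j,k\notin I$, the coefficient of $\omega_I\wedge d\rho_j\wedge d\rho_k$ is then a non-zero multiple of $c_{I\cup j,\emptyset}-c_{I\cup k,\emptyset}$. All the remaining coefficients are therefore equal, which proves the claim.
\end{proof}

\begin{corollary}\label{cor:inv}
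\begin{itemize}
\item[(a)] Every $\psi$-invariant form with coefficients in the fraction field of $K[[u,v]]$ belongs to $\C[\omega]$. In particular, the fixed field of $\psi$ in $F$ is $\C$.
\item[(b)] For every prime divisor $D\ni o$, the divisors $D_k$, $k\in\Z$, are distinct.
\end{itemize}
\end{corollary}

\begin{proof}
(a) A non-zero invariant $p$-form $\varpi$ has leading part $f\omega^{p/2}$, and so has order $p$. Invariance gives $f\in\C$. Then $\varpi-f\omega^{p/2}$ is invariant of order greater than $p$, so it vanishes.

(b) Suppose that $D_k=D$ with $k>0$, and put $g=(g_{D_1}\cdots g_{D_k})^2\in R$. Then $\ov g/g$ is a unit at $o$. Lemma~\ref{lem:twist} gives $\nu(g)=0$, which is false.
\end{proof}

\subsubsection{Poles at the Hermite solution}

\begin{lemma}\label{lem:poles}
If $f\in F$ and $\nu(\ov f-f)\geq0$, then $\nu(f)\geq0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:twist} excludes $\nu(f)\leq-4$, so suppose that $\nu(f)=-2$. Then $\psi_0\widehat f=\widehat f$. By (P2), every charge occurring in $\widehat f$ satisfies $\sum_jw_jt_j=0$. So $\sum_jt_j\tau_j$ annihilates $\widehat f$.

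Let $\mathfrak g$ be the annihilator of $\widehat f$ in $\bigoplus_{t_j\neq0}\mathfrak{sl}_2(K)$. By Lemma~\ref{lem:trans}, it projects onto each summand. By Goursat's lemma, the indices split into blocks, and $\mathfrak g$ is a direct sum of copies of $\mathfrak{sl}_2(K)$, one embedded diagonally in each block. Within a block the elements $t_j\tau_j$ correspond under isomorphisms, so the Killing form shows that $t_j^2$ is constant on the block. Thus each block has one or two elements.

A block of size one has no non-constant invariants. For a block $\{j,k\}$, the invariants are generated by a non-degenerate bilinear form $I$ in $(u_j,v_j)$ and $(u_k,v_k)$ over $K$. Since $\widehat f$ is $\Gamma$-invariant, it depends on $I$ only through the quartic $Q=I^2/\det I$. The map $\psi_0$ preserves $\mathfrak g$, and hence $I$ up to a factor. It has determinant one on each plane, so it fixes $Q$.

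The degree of $\widehat f$ is not divisible by four, so $\widehat f$ is not a function of the quartics $Q$ alone. Hence there is an index $l$ with $t_l=0$, and then $\psi_0x_l=-x_l$. The function $h=x_l\widehat f$ is rational in $n$, $v_l/u_l$ and the invariants $Q/x_l^2$, and $\psi_0h=-h$.

Under $\psi_0$, the ratio $v_l/u_l$ obeys the Riccati equation \eqref{eq:ric}. Substitute the transcendental series $r$ for it, and generic complex numbers for the $Q/x_l^2$. We get a non-zero element $h\in\LL$ with $\ov h=-h$, contrary to (P2).
\end{proof}

\subsection{Matching two dynamics}\label{sub:match}

Let $(n',x',y')$ be a change of variables, and let $F'\subset F$ be the field it generates. Primes refer to the recurrence with jumps $\mathbf t'$. By Corollary~\ref{cor:inv}(a),
\begin{equation}\label{eq:first}
n'=n+s,\qquad\omega'=c\,\omega,\qquad s\in\C,\quad c\in\C^*.
\end{equation}
Comparing the ranks of these forms gives $m'=m$. So we have a generically finite rational map $\U\dashrightarrow\U'$ over $K$.

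\begin{lemma}\label{lem:reg}
The functions $x_j',y_j',z_j'$ are regular at $o$, and $\nu(x_j')=\nu(y_j')=\nu(z_j')$.
\end{lemma}

\begin{proof}
\emph{The possible poles.} Call a prime divisor $D\ni o$ \emph{ordinary} if $\ord_D$ restricts on $F'$ to the valuation of a prime divisor of $\U'$. The map is \'etale on a dense open set, so all but finitely many $D$ are ordinary. Let $\mathcal C$ be the finite set of those $D\ni o$ for which the restriction is $\ord_{Z'}$.

If $D$ is ordinary and $D\notin\mathcal C$, then $D_1$ is ordinary. If $C\in\mathcal C$, then $C_3$ is ordinary by Lemma~\ref{lem:conf}. By Corollary~\ref{cor:inv}(b), for every $D$ the divisor $D_k$ is ordinary when $k\ll0$. Following the orbit forward, we see that the non-ordinary divisors are exactly the $C_1$ and $C_2$ with $C\in\mathcal C$. Moreover, near $o$,
\[
\operatorname{div}\beta'=\sum_{C\in\mathcal C}(C_1-2C_2+C_3).
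\]
By \eqref{eq:mult}, $\nu(\beta')=0$. The recurrence now gives $\nu(x_j')=\nu(y_j')=\nu(z_j')$ and $\nu(\alpha')\geq0$. Since $\U$ is normal, it remains to show that $\mathcal C$ is empty.

\emph{A bound on the orders.} Put $X_k=\sum_j(t_j')^kx_j'$ and $Y_k=\sum_j(t_j')^ky_j'$. Factoring $\ov x_j^2-x_j^2$ in \eqref{eq:rec} gives $(t_j-\alpha)(\ov x_j-x_j)=\ov\beta\,\ov y_j-\beta\un y_j$. Hence
\[
Y_{k+1}=\alpha'Y_k+X_k+\ov X_k,\qquad
\ov X_{k+1}-X_{k+1}=\alpha'(\ov X_k-X_k)+\ov{\beta'}\,\ov Y_k-\beta'\un Y_k .
\]
Start from $X_0=2\beta'-n'$ and $Y_0=2\alpha'$. By induction and Lemma~\ref{lem:poles}, all $X_k$ and $Y_k$ have $\nu\geq0$. Inverting the Vandermonde matrix, we get $\nu(x_j')=\nu(y_j')\geq0$.

\emph{The residues.} By \eqref{eq:first}, the form $\xi=\eta'-c\eta$ is closed. It is regular along every ordinary divisor. Apply \eqref{eq:eta} to both recurrences. Since $\ov\beta$ is a unit at $o$, we obtain
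\[
\ov{\Res_{D_1}\xi}=\Res_D\xi+(n'+1)\ord_{D_1}\beta' .
\]
For $C\in\mathcal C$ we have $\Res_C\xi=0$. Lemma~\ref{lem:conf} then gives
\[
\Res_{C_1}\xi=n',\qquad\Res_{C_2}\xi=-n'-1 .
\]

Give $n$ a generic complex value, and work in a small ball around $u=v=0$. The closed form
\[
\xi-\sum_{C\in\mathcal C}\big(n'\,d\log g_{C_1}-(n'+1)\,d\log g_{C_2}\big)
\]
has no residues. The first homology of the complement of a hypersurface in a ball is generated by small loops around its components, so this form has no periods. Integrating over a small circle around the origin in a generic complex line through it, we find
\[
\frac1{2\pi i}\oint\xi=\sum_{C\in\mathcal C}\big(n'e(C_1)-(n'+1)e(C_2)\big)=-\sum_{C\in\mathcal C}e(C).
\]
On the other hand, $\nu(x_j'/y_j')=0$ and $\nu(y_j')\geq0$. So the restrictions of $\eta$ and of $\eta'=\sum_j(x_j'/y_j')\,dy_j'$ to this line are holomorphic at the origin, and the integral vanishes. Since each $e(C)$ is positive, $\mathcal C$ is empty.
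\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The converse statement is immediate from \eqref{eq:rec}. For the direct statement, we compose the given map with maps \eqref{eq:standard} until it becomes the identity.

\emph{The map fixes the vertex.} By Lemma~\ref{lem:reg}, the functions $x_j',y_j',z_j'$ are $\Gamma$-invariant elements of $K[[u,v]]$. If $\nu(y_j')=0$, then $\nu(\omega_j')\geq4$. Otherwise $\nu(\omega_j')\geq\nu(x_j')\geq2$. By \eqref{eq:first}, the product $\omega_1'\wedge\dots\wedge\omega_m'$ has order $2m$. So $x_j',y_j',z_j'$ all have order $2$, and the leading parts of $x_j'$ and $y_j'$ are not proportional.

Since $y_j'z_j'=(x_j')^2$, the leading parts of $y_j',x_j',z_j'$ are $l_1^2,l_1l_2,l_2^2$ for two independent linear forms $l_1,l_2$ over $\LL$. By $\Gamma$-invariance, these forms span a single plane $(u_{\sigma(j)},v_{\sigma(j)})$. The map $\sigma$ is a permutation by \eqref{eq:first}, and we may assume that it is the identity.

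The series $y_j'$ and $z_j'$ are coprime in the factorial ring $\LL[[u,v]]$. Hence
\[
y_j'=(u_j')^2,\qquad x_j'=u_j'v_j',\qquad z_j'=(v_j')^2
\]
for some $u_j',v_j'\in\LL[[u,v]]$. The pair $(u_j',v_j')$ satisfies the primed equations \eqref{eq:lift}, with both right-hand sides multiplied by a sign $\varepsilon_j$.

\emph{The shift $s$ is an integer.} The ratio $l_2/l_1$ is defined over $K$. So the linear part of $(u_j',v_j')$ is a scalar multiple of a matrix $G_j\in\mathrm{GL}_2(K)$, and for some $\gamma\in K^*$,
\[
\ov G_j\begin{pmatrix}t_j&-1\\\frac{n+1}2&0\end{pmatrix}=\gamma\begin{pmatrix}t_j'&-1\\\frac{n+s+1}2&0\end{pmatrix}G_j .
\]
Take determinants, and add up their orders at all integer values of $n$. The contributions of $\det\ov G_j$ and $\det G_j$ cancel, and that of $\gamma^2$ is even. Hence $n+s+1$ vanishes at an integer, so $s\in\Z$. After applying $\psi^{-s}$, we may assume that $n'=n$.

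\emph{The jumps agree up to a common sign.} The primed normal form coordinates satisfy \eqref{eq:nf} with $\lambda_j$ replaced by $\varepsilon_j\lambda_j'$ and $\mu_j$ by $\mu_j'$. Compare linear terms using (P2).
\begin{itemize}
\item If $\varepsilon_j=1$, the linear parts of $a_j',b_j'$ are multiples of $a_j,b_j$, and $t_j'=t_j$.
\item If $\varepsilon_j=-1$, they are multiples of $b_j,a_j$, and $t_j'=-t_j$.
\end{itemize}
In both cases $\rho_j'$ has leading part $c_j\rho_j$, where $\ov c_j=c_j$, so $c_j\in\C^*$.

Let $l_j$ be the part of $a_j'$ that is linear in $a,b$. Write $a_j'=l_j(1+\sum_kh_k\rho_k)+\cdots$, where the dots contain the other cubic monomials and all higher terms. The terms $l_j\rho_k$ in the equation for $\ov{a_j'}$ give
\[
\sum_k(\ov h_k-h_k)\rho_k=\frac i{4n}\Big(c_j\rho_j+\sum_kc_k\rho_k-\varepsilon_j\rho_j-\varepsilon_j\sum_k\rho_k\Big).
\]
By (P1), the bracket vanishes. Therefore $c_k=\varepsilon_j$ for all $j$ and $k$, and all the signs are equal.

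Replacing $(\mathbf t',y')$ by $(-\mathbf t',-y')$ replaces $(u',v')$ by $(iu',-iv')$ and reverses every $\varepsilon_j$. So we may assume that $\varepsilon_j=c_j=1$ and $\mathbf t'=\mathbf t$.

\emph{The map is now the identity.} Use the same normal form on both sides. The linear part of the map is $(a_j,b_j)\mapsto(f_ja_j,f_j^{-1}b_j)$ with $f_j\in\C^*$. If $f_j^2\neq1$, the eigenlines of $G_j$ are those of $\tau_j$, contrary to Lemma~\ref{lem:trans}. So $f_j=\pm1$, and we choose the sign of $(u_j',v_j')$ to make $f_j=1$.

Extracting the square roots of $y_j'$ and $z_j'$ degree by degree now shows that $u_j',v_j'\in K[[u,v]]$. Thus $\Phi:(u,v)\mapsto(u',v')$ is a formal automorphism over $K$ that is tangent to the identity and commutes with $\psi$. Its logarithm is a $\psi$-invariant formal vector field over $K$. Contracting it with $\omega$ gives an invariant $1$-form, which vanishes by Corollary~\ref{cor:inv}(a). Hence $\Phi$ is the identity.
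\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
We have $\Theta(\alpha)=i\un\alpha$ and $\Theta(\beta)=-\beta$. Substitution into \eqref{eq:rec} gives $\Theta\psi=\psi^{-1}\Theta$ and $\Theta^2:(\mathbf t,n,x,y)\mapsto(-\mathbf t,n,x,-y)$.

Let $\Phi\in\mathcal G_m$. After multiplying by $\Theta$ if necessary, we may assume that $\Phi$ commutes with $\psi$. The algebraic closure of $\C(\mathbf t)$ is isomorphic to $\C$ as a field, so Corollary~\ref{cor:inv} and Theorem~\ref{thm:main} hold over it. By the former, the fixed field of $\psi$ in $\C(\mathbf t,n,x,y)$ is $\C(\mathbf t)$, and so $\Phi$ preserves $\C(\mathbf t)$. Then $(\Phi(n),\Phi(x),\Phi(y))$ is a change of variables to the recurrence with jumps $\Phi(\mathbf t)$. By Theorem~\ref{thm:main}, $\Phi$ is a product of a power of $\psi$, a power of $\Theta^2$, and a permutation.

Permutations commute with $\psi$ and $\Theta$. The elements $\psi^k\Theta^l\sigma$, where $k\in\Z$, $0\leq l<4$ and $\sigma\in S_m$, act differently on $(\mathbf t,n)$. This gives the structure of $\mathcal G_m$. Finally, $\langle\psi,\Theta\rangle/\langle\Theta^2\rangle$ is the infinite dihedral group $W(A_1^{(1)})$.
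\end{proof}

\section{Comparison with the single jump case}

For $m=1$, the change of variables found in \cite{DT} can be written as
\[
q=-\sqrt2\,x/y,\qquad p=\sqrt2\,\ov x/y,\qquad t=\sqrt2\,t_1 .
\]
It leads to the standard equation on the $E_6^{(1)}$ surface with root variables $(0,-n,n+1)$. The nodal curve of that surface is the exceptional curve over the vertex of the cone $\U$. By Theorem~\ref{thm:main}, this identification is unique among dominant rational maps, up to a shift of $n$ and the sign change $\Theta^2:(q,p,t)\mapsto(-q,-p,-t)$.

This sign change acts trivially on the Picard lattice. The element $\psi\Theta$ acts by $(q,p,t,n)\mapsto(-ip,-iq,it,-n-1)$, so it is the diagram automorphism that exchanges the last two root variables. The image of $\mathcal G_1$ in the isometry group of the Picard lattice is therefore $W(A_1^{(1)})$. This proves the statement made in \cite{DT}, and shows that the sign change is the only further symmetry in the Cremona group.

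For $m\geq2$, the equivalence class depends on the interaction between the jumps. Changing the sign of a single $t_j$ preserves both the class of each one-jump subsystem and the linearization on $\U$ at the Hermite solution. Nevertheless, by Theorem~\ref{thm:main}, the recurrences with jumps $(1,2)$ and $(-1,2)$ are not equivalent. They are separated by the coupling term $\sum_k\rho_k$ in \eqref{eq:nf}.

Our proof uses the Hermite solution in an essential way. It does not cover weights with additional factors $|\zeta-t_j|^{\gamma_j}$, such as the modified Laguerre weight discussed in \cite{DT}.

\end{document}
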